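\documentclass[11pt]{amsart}
\usepackage{latexsym,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{remark}{\medskip\noindent{\bf Remark.\ }}{\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\finish}{\hfill\rule{2mm}{2mm}\medskip}

\title[A short proof for the $C(\alpha)$ test]{A short proof of local asymptotic normality for the $C(\alpha)$ test of unobserved heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu's theory of $C(\alpha)$ tests for unobserved heterogeneity rests on a quadratic approximation of the log-likelihood ratio at alternatives of order $n^{-1/4}$. We prove this approximation by writing down a bounded tilt of the null density whose log-likelihood ratio is exactly quadratic, and comparing the two likelihoods through one inner product. The logarithm of the true likelihood ratio is never expanded, and no sum or maximum of remainder terms has to be estimated. The proof uses only dominated convergence and the weak law of large numbers. It needs no additional assumption, applies in every dimension, and gives an approximation in mean square. Short derivations of the optimality of the scalar test and of the mixture of $\chi^2$ limit of the bivariate test are included.
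\end{abstract}

\maketitle

\section{Introduction}

Neyman's (1959) $C(\alpha)$ test is built from the part of the score that is orthogonal to the scores of the nuisance parameters. When the parameter under test measures unobserved heterogeneity, its ordinary score vanishes and a second derivative has to take its place. Gu (2016) brings this problem into LeCam's theory through a modified condition of differentiability in quadratic mean (DQM). The central result, Theorem 1 of that paper, is that the modified condition implies local asymptotic normality (LAN). The optimality of the scalar test and the limit theory of the bivariate test, Theorems 2 and 4 there, both start from the LAN expansion.

Gu's proof adapts Pollard (1997). It expands the logarithm of each factor of the likelihood ratio and then controls the accumulated errors by a lemma in six parts. The textbook proof for regular models (van der Vaart, 1998, Theorem 7.2) is more compact but has the same plan.

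We work in the opposite direction, starting from the answer. If $p_0$ is the null density and $s$ is the score in the direction of the alternative, put
\begin{equation}\label{tilt}
\tilde p_n=p_0\exp\Big(\frac{s}{\sqrt n}-\frac{s^2}{2n}\Big).
\end{equation}
The log-likelihood ratio of $\tilde p_n$ to $p_0$ is quadratic by construction. The factor multiplying $p_0$ is bounded, so no truncation is needed. Finally, $e^{y-y^2/2}=1+y+o(y^2)$ has no quadratic term, so $\tilde p_n$ has mass $1+o(1/n)$ and need not be normalized. DQM puts $\tilde p_n$ within squared Hellinger distance $o(1/n)$ of the true alternative, and an error of that size disappears on taking $n$-fold products. This is the whole argument.

Section 2 states the results. Section 3 shows in the Poisson model why the quadratic term in \eqref{tilt} is needed, and Section 4 compares the argument with earlier ones and records its sources. Complete proofs are in the Appendix. Gu's Theorem 3, on substituting an estimate for the nuisance parameter, is a separate result under a separate assumption and is not revisited.

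\section{The $C(\alpha)$ test based on second-order scores}

\subsection{The model and its local alternatives}
Let $X_1,\dots,X_n$ be i.i.d.\ with density $p(x;\xi,\theta)$ with respect to a $\sigma$-finite measure $\mu$. The parameter $\xi\in\R^q$ is under test and $\theta\in\R^r$ is a nuisance parameter. Fix an interior point $(\xi_0,\theta)$ of the parameter set, and write $p_0=p(\cdot\,;\xi_0,\theta)$ and $f_0=\sqrt{p_0}$. Unless otherwise indicated, $\E$, $o_P$ and $O_P$ refer to sampling from $p_0$. The norm and inner product of $\mathcal L_2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.

For $a=(a_\xi,a_\theta)$ with $a_\xi=(a_1,\dots,a_q)$, let
\[
t(a)=\big(a_1^2,\dots,a_q^2,\ (2a_ja_k)_{j<k},\ a_\theta^\top\big)^\top .
\]

\begin{definition}\label{dqm}
The modified DQM condition holds at $(\xi_0,\theta)$ if there is a vector $v$ of functions in $\mathcal L_2(\mu)$, vanishing on $\{p_0=0\}$, such that
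\[
\big\|\sqrt{p(\cdot\,;\xi_0+a_\xi,\theta+a_\theta)}-f_0-t(a)^\top v\big\|=o(|t(a)|)\qquad\text{as }a\to0 .
\]
\end{definition}

\begin{remark}
For $q=1$ the hypotheses of Gu's Theorem 1 include this condition, with
\[
v=\Big(\frac{\nabla^2_\xi p}{4f_0},\ \frac{\nabla_\theta p^\top}{2f_0}\Big)^\top\mathbb I_{[p_0>0]}
\]
and the derivatives taken at $(\xi_0,\theta)$. We use neither the pointwise smoothness in Gu's Assumption 1 nor the explicit form of $v$. The bound on the singular mass in Gu's Definition 1 is automatic, since $v$ vanishes on $\{p_0=0\}$.
\end{remark}

Define the score, its normed sum and the information matrix by
\[
\ell=\frac{2v}{f_0}\,\mathbb I_{[p_0>0]},\qquad
S_n=\frac1{\sqrt n}\sum_i\ell(X_i),\qquad
J=4\int vv^\top d\mu=\E\,\ell\ell^\top .
\]
For fixed $\delta=(\delta_\xi,\delta_\theta)$ let $t=t(\delta)$ and
\[
p_n=p(\cdot\,;\ \xi_0+\delta_\xi n^{-1/4},\ \theta+\delta_\theta n^{-1/2}).
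\]
The law of the sample under $p_n$ is $P_{n,\delta}$. Its log-likelihood ratio to the null is $\Lambda_n=\sum_i\log(p_n/p_0)(X_i)$, where the value $-\infty$ is allowed.

\subsection{Local asymptotic normality}
The case $q=1$ of \eqref{lan} below is Gu's Theorem 1. The case $q=2$ is the expansion taken as a hypothesis in Gu's Theorem 4.

\begin{theorem}\label{thm1}
Under the modified DQM condition, $\E\,\ell=0$, so that $J$ is the covariance matrix of $S_n$. For every fixed $\delta$,
\begin{equation}\label{lan}
\Lambda_n=t^\top S_n-\tfrac12\,t^\top Jt+o_P(1).
\end{equation}
Moreover, with $Q_n=t^\top S_n-\frac1{2n}\sum_i\big(t^\top\ell(X_i)\big)^2$,
\begin{equation}\label{ms}
\E\big(e^{\Lambda_n/2}-e^{Q_n/2}\big)^2\to0 .
\end{equation}
\end{theorem}

We say that the model is \emph{LAN} if \eqref{lan} holds for every $\delta$ and $S_n\leadsto\N(0,J)$ under the null. By Theorem \ref{thm1} and the central limit theorem, modified DQM implies LAN. As in Gu's paper, the remaining statements assume only LAN and, where it is inverted, that $J$ is nonsingular.

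\begin{corollary}\label{cor1}
If the model is LAN, then $P_{n,\delta}$ and $P_{n,0}$ are mutually contiguous, and $S_n\leadsto\N(Jt,J)$ under $P_{n,\delta}$. If also $J$ is nonsingular, the experiments $(P_{n,\delta})_\delta$ converge to the experiment of observing $Y\sim\N(t(\delta),J^{-1})$. That is, their likelihood ratio processes converge in finite-dimensional distribution at every base point.
\end{corollary}

Partition $S_n$, $J$ and $t$ into the blocks belonging to $\xi$ and $\theta$. The residual score and its limiting covariance are
\[
\tilde S_n=S_{\xi,n}-J_{\xi\theta}J_{\theta\theta}^{-1}S_{\theta,n},\qquad
\Sigma=J_{\xi\xi}-J_{\xi\theta}J_{\theta\theta}^{-1}J_{\theta\xi}.
\]
Since $(I,\,-J_{\xi\theta}J_{\theta\theta}^{-1})J=(\Sigma,\,0)$, Corollary \ref{cor1} gives
\begin{equation}\label{res}
\tilde S_n\leadsto\N(\Sigma t_\xi,\Sigma)\qquad\text{under }P_{n,\delta}.
\end{equation}

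\subsection{Asymptotic optimality in the scalar case}
The null hypothesis is $H_0:\delta_\xi=0$. Tests $\phi_n$ have \emph{asymptotic level} $\alpha\in(0,1)$ if $\limsup_n\E_{n,\delta}\,\phi_n\le\alpha$ whenever $\delta_\xi=0$. Let $z=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm2}
Let $q=1$ and let the model be LAN with $J$ nonsingular. Put $Z_n=\Sigma^{-1/2}\tilde S_n$ and $\kappa=\delta_\xi^2\,\Sigma^{1/2}$. Then $Z_n\leadsto\N(\kappa,1)$ under $P_{n,\delta}$. All tests of asymptotic level $\alpha$ satisfy
\[
\limsup_n\E_{n,\delta}\,\phi_n\le1-\Phi(z-\kappa),
\]
and the $C(\alpha)$ test, which rejects when $Z_n\ge z$, attains this bound for every $\delta$.
\end{theorem}

\subsection{The test in dimension two}
For $q=2$ the vector $t_\xi$ lies in the cone $\mathcal C=\R_+^2\times\R$. Gu's statistic is the Gaussian likelihood ratio statistic for this cone. On expanding the square in equation (1) of that paper, it reads
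\begin{equation}\label{T}
T_n=\sup_{m\in\mathcal C}\big(2m^\top\tilde S_n-m^\top\Sigma m\big).
\end{equation}
Split $\tilde S_n$ into its first two coordinates $\tilde S_{(1)}$ and its last coordinate $\tilde S_{(2)}$, and partition $\Sigma$ accordingly. Let
\[
u_n=\tilde S_{(1)}-\Sigma_{12}\Sigma_{22}^{-1}\tilde S_{(2)},\qquad
\Sigma_{11}-\Sigma_{12}\Sigma_{22}^{-1}\Sigma_{21}=LL^\top,\qquad
L=\begin{pmatrix}\tau_1&0\\ \rho\tau_2&\sigma\tau_2\end{pmatrix},
\]
where $\tau_1,\tau_2>0$, $\rho=\cos\beta$, $\sigma=\sin\beta$ and $0<\beta<\pi$. Dropping the index $n$, put $(w_1,w_2)^\top=L^{-1}u_n$ and $w_3=\Sigma_{22}^{-1/2}\tilde S_{(2)}$.

\begin{theorem}\label{thm3}
Let $q=2$ and let the model be LAN with $J$ nonsingular. Then
\[
T_n=w_3^2+\begin{cases}
w_1^2+w_2^2&\text{if } w_2\ge0,\ \sigma w_1\ge\rho w_2,\\
w_1^2&\text{if } w_2\le0,\ w_1\ge0,\\
(\rho w_1+\sigma w_2)^2&\text{if } \sigma w_1\le\rho w_2,\ \rho w_1+\sigma w_2\ge0,\\
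0&\text{if } w_1\le0,\ \rho w_1+\sigma w_2\le0,
\end{cases}
\]
and under $H_0$,
\[
T_n\leadsto\Big(\frac12-\frac\beta{2\pi}\Big)\chi^2_1+\frac12\,\chi^2_2+\frac\beta{2\pi}\,\chi^2_3 .
\]
Suppose instead that the cross score is identically zero and is deleted, the remaining information matrix being nonsingular. Then the same holds with $\mathcal C=\R_+^2$, $u_n=\tilde S_n$, $LL^\top=\Sigma$ and no term $w_3^2$, each $\chi^2$ losing one degree of freedom.
\end{theorem}

\begin{remark}
Together with Corollary \ref{cor1}, Theorem \ref{thm2} gives Gu's Theorem 2 and Corollary 2, and Theorem \ref{thm3} gives Gu's Theorem 4 and Corollary 3. Two details of the printed Theorem 4 have been adjusted. First, $w_3$ is formed from the residual cross score, as \eqref{T} requires. Second, the third region is written without dividing by $\rho$; it agrees with the printed one for $\rho>0$ and remains correct for $\rho\le0$.
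\end{remark}

\section{Example}

One might try to compare $p_n$ with the ordinary exponential family proportional to $p_0e^{s/\sqrt n}$. This fails in the best known heterogeneity problem. Let $X$ be Poisson with mean $\lambda e^{\xi U}$, where $U$ is bounded and has mean zero and variance one. At $\xi_0=0$ the second-order score is
\[
\ell_\xi(x)=\frac{\nabla^2_\xi p}{2p_0}=\frac{(x-\lambda)^2-\lambda}2 .
\]
It grows quadratically, whereas $\log x!=O(x\log x)$. Hence $p_0e^{s/\sqrt n}$ has infinite mass for every $n$ whenever $\delta_\xi\ne0$. For the same reason, \eqref{ms} would be false here if $Q_n$ were replaced by $t^\top S_n-\frac12t^\top Jt$.

Keeping the squared score in the exponent removes the difficulty, since $\tilde p_n\le e^{1/2}p_0$ whatever the tails of $s$. The proof therefore passes from the sample information to $J$ only at the last step.

\section{Connection to earlier proofs}

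That DQM implies LAN goes back to LeCam (1970). Theorem \ref{thm1} is a case of the version for sequences of densities in van der Vaart (1998, Lemma 25.14), which we do not use. The proofs of Pollard (1997), van der Vaart (1998, Theorem 7.2) and Gu (2016), and recently Coatanhay and Dr\'emeau (2026, Appendix B.1), write $\Lambda_n=2\sum_i\log(1+W_{ni})$ with $W_{ni}=\sqrt{p_n/p_0}\,(X_i)-1$. They must then
\begin{enumerate}
\item approximate $\sum_iW_{ni}$, including the drift carried by the DQM remainder;
\item find the limit of $\sum_iW_{ni}^2$;
\item show that $\max_i|W_{ni}|\to0$ in probability;
\item deduce that the $n$ Taylor remainders have a negligible sum.
\end{enumerate}
In the present proof the array $W_{ni}$ does not appear, and these four estimates give way to one second moment, which factorizes by independence. The DQM remainder enters only through the triangle inequality. Taylor's theorem is applied only to an explicit function with bounded derivatives, under an expectation over a single observation. Of the six parts of Gu's Lemma 1, only the zero mean of the score is retained.

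The ingredients have a long history. The product rule for Hellinger affinities is due to Kakutani (1948). The principle that a squared Hellinger distance of $o(1/n)$ cannot be detected in $n$ observations is standard in LeCam's theory (LeCam and Yang, 2000). The closest constructions we know are the approximation of LAN families by truncated exponential families (LeCam, 1960), and the bounded paths with a prescribed score in van der Vaart (1998, Example 25.16). The comparison of $e^{y-y^2/2}$ with $1+y$ appears, for imaginary $y$, in McLeish's (1974) proof of the martingale central limit theorem. Pollard (1997) stresses that the zero mean of the score comes from the unit norm of root densities. Our contribution is to choose the particular path \eqref{tilt}, for which there is nothing to expand, and to derive LAN from it. We have not seen this derivation elsewhere.

No novelty is claimed for the methods behind the other results. Theorem \ref{thm2} is proved by the Neyman--Pearson argument at a least favorable null, as in Choi, Hall and Schick (1996). Theorem \ref{thm3} uses Gu's Cholesky reduction and the classical independence of Gaussian length and direction; mixtures of this kind go back to Chernoff (1954). Polar coordinates let us do all four projections at once.

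\section{Conclusion}

The LAN property behind the $C(\alpha)$ test for heterogeneity follows from a direct comparison with the tilt \eqref{tilt}. The order of the score and the dimension of the parameter matter only in verifying that $\sqrt n(\sqrt{p_n}-\sqrt{p_0})$ converges in $\mathcal L_2(\mu)$ to $\frac12s\sqrt{p_0}$. The same proof therefore covers regular models, and models in which several derivatives vanish, whenever that convergence holds.

\begin{thebibliography}{99}
\bibitem{Ch} Chernoff, H. (1954): ``On the distribution of the likelihood ratio,'' \emph{Annals of Mathematical Statistics}, 25, 573--578.
\bibitem{CHS} Choi, S., W. J. Hall, and A. Schick (1996): ``Asymptotically uniformly most powerful tests in parametric and semiparametric models,'' \emph{Annals of Statistics}, 24, 841--861.
\bibitem{CD} Coatanhay, A., and A. Dr\'emeau (2026): ``Information geometry of emergent symmetry quotients and their weak unfoldings,'' arXiv:2609.29260.
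\bibitem{Gu} Gu, J. (2016): ``Neyman's $C(\alpha)$ test for unobserved heterogeneity,'' \emph{Econometric Theory}, 32, 1483--1522. Numbering follows arXiv:1302.0262, version dated October 4, 2014.
\bibitem{Ka} Kakutani, S. (1948): ``On equivalence of infinite product measures,'' \emph{Annals of Mathematics}, 49, 214--224.
\bibitem{L60} LeCam, L. (1960): ``Locally asymptotically normal families of distributions,'' \emph{University of California Publications in Statistics}, 3, 37--98.
\bibitem{L70} LeCam, L. (1970): ``On the assumptions used to prove asymptotic normality of maximum likelihood estimates,'' \emph{Annals of Mathematical Statistics}, 41, 802--828.
\bibitem{LY} LeCam, L., and G. L. Yang (2000): \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed., Springer.
\bibitem{Mc} McLeish, D. L. (1974): ``Dependent central limit theorems and invariance principles,'' \emph{Annals of Probability}, 2, 620--628.
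\bibitem{Ne} Neyman, J. (1959): ``Optimal asymptotic tests of composite statistical hypotheses,'' in \emph{Probability and Statistics: The Harald Cram\'er Volume}, ed. U. Grenander, Wiley.
\bibitem{Po} Pollard, D. (1997): ``Another look at differentiability in quadratic mean,'' in \emph{Festschrift for Lucien Le Cam}, ed. D. Pollard, E. Torgersen, and G. L. Yang, Springer.
\bibitem{vdV} van der Vaart, A. W. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.
\end{thebibliography}

\appendix
\section{Proof of theorems}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Let $f_n=\sqrt{p_n}$ and $s=t^\top\ell$. At $a=(\delta_\xi n^{-1/4},\delta_\theta n^{-1/2})$ we have $t(a)=t/\sqrt n$, so Definition \ref{dqm} gives
\begin{equation}\label{tangent}
\sqrt n\,(f_n-f_0)\to\tfrac12sf_0\qquad\text{in }\mathcal L_2(\mu).
\end{equation}
Since $\|f_n\|=\|f_0\|=1$, we have $\langle\sqrt n(f_n-f_0),f_n+f_0\rangle=0$, and in the limit $\E\,s=0$. The vectors $t(\delta)$ span the whole space, so $\E\,\ell=0$.

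\smallskip
\emph{One observation.} Let $\psi(y)=e^{y/2-y^2/4}$ and $\varphi=\psi^2$, and let $k_n=f_0\,\psi(s/\sqrt n)$ be the square root of \eqref{tilt}. The derivatives $\psi'=\frac12(1-y)\psi$ and $\varphi''=y(y-2)\varphi$ are bounded in absolute value by a constant $C$, and $\psi'(0)=\frac12$, $\varphi'(0)=1$, $\varphi''(0)=0$. Hence, pointwise,
\[
\sqrt n\,\big(\psi(s/\sqrt n)-1\big)\to\tfrac12s,\qquad
n\big(\varphi(s/\sqrt n)-1-s/\sqrt n\big)\to0,
\]
and the left sides are dominated by $C|s|$ and $Cs^2$. As $\E\,s^2<\infty$ and $\E\,s=0$, dominated convergence yields
\[
\sqrt n\,(k_n-f_0)\to\tfrac12sf_0\quad\text{in }\mathcal L_2(\mu),\qquad
\|k_n\|^2=\E\,\varphi(s/\sqrt n)=1+o(1/n).
\]
Comparing with \eqref{tangent} gives $\|f_n-k_n\|^2=o(1/n)$, and so
\[
\langle f_n,k_n\rangle=\tfrac12\big(1+\|k_n\|^2-\|f_n-k_n\|^2\big)=1+o(1/n).
\]

\emph{The sample.} Almost surely under the null, $e^{\Lambda_n/2}=\prod_i(f_n/f_0)(X_i)$ and $e^{Q_n/2}=\prod_i(k_n/f_0)(X_i)$. Expand the square and use independence, noting that $k_n=0$ on $\{p_0=0\}$:
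\[
\E\big(e^{\Lambda_n/2}-e^{Q_n/2}\big)^2
=\Big(\int_{p_0>0}p_n\,d\mu\Big)^n-2\langle f_n,k_n\rangle^n+\|k_n\|^{2n}
\le1-2+1+o(1).
\]
This is \eqref{ms}. By the weak law of large numbers, $Q_n=t^\top S_n-\frac12t^\top Jt+o_P(1)$, and this is $O_P(1)$ because $\E(t^\top S_n)^2=t^\top Jt$. Therefore
\[
e^{(\Lambda_n-Q_n)/2}-1=e^{-Q_n/2}\big(e^{\Lambda_n/2}-e^{Q_n/2}\big)=O_P(1)\,o_P(1).
\]
Thus $\Lambda_n-Q_n=o_P(1)$, which proves \eqref{lan}. \finish

\noindent\textbf{Proof of Corollary \ref{cor1}.}
We use LeCam's first and third lemmas in the following form (van der Vaart, 1998, Examples 6.5 and 6.7). Suppose that under $P_n$ the pair $(S_n,\log dP_n'/dP_n)$ converges in law to a jointly normal $(S,\Lambda)$ with $\E\Lambda=-\frac12\operatorname{Var}\Lambda$. Then $P_n$ and $P_n'$ are mutually contiguous, and $S_n\leadsto S+\operatorname{Cov}(S,\Lambda)$ under $P_n'$. Here $S\sim\N(0,J)$ and $\Lambda=t^\top S-\frac12t^\top Jt$, which gives the first assertion.

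For any $\delta^\circ$, with $t^\circ=t(\delta^\circ)$, subtracting two instances of \eqref{lan} gives
\begin{equation}\label{two}
\log\frac{dP_{n,\delta}}{dP_{n,\delta^\circ}}
=(t-t^\circ)^\top S_n-\tfrac12\big(t^\top Jt-t^{\circ\top}Jt^\circ\big)+o_P(1).
\end{equation}
By contiguity, this holds under every local alternative as well. Under $P_{n,\delta^\circ}$ we have $S_n\leadsto JY$ with $Y\sim\N(t^\circ,J^{-1})$. With $JY$ in place of $S_n$, the leading part of \eqref{two} is the log-likelihood ratio of $\N(t,J^{-1})$ to $\N(t^\circ,J^{-1})$ at $Y$. The convergence is joint for finitely many $\delta$, since the same $S_n$ serves for all of them. \finish

\noindent\textbf{Proof of Theorem \ref{thm2}.}
The limit law of $Z_n$ is \eqref{res}, and it gives the level and the power of the $C(\alpha)$ test. For the bound we may suppose $\kappa>0$. Take the null point
\[
\delta^\circ=\big(0,\ \delta_\theta+J_{\theta\theta}^{-1}J_{\theta\xi}\,\delta_\xi^2\big).
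\]
Then $d=t-t^\circ$ satisfies $d^\top S_n=\kappa Z_n$, $d^\top Jt^\circ=0$ and $d^\top Jd=\kappa^2$. So \eqref{two} equals $\kappa Z_n-\kappa^2/2+o_P(1)$.

Let $c=e^{\kappa z-\kappa^2/2}$, and let $A_n$ be the set where the joint density at $\delta$ exceeds $c$ times the joint density at $\delta^\circ$. It follows that $P_{n,\delta}(A_n)\to1-\Phi(z-\kappa)$ and $P_{n,\delta^\circ}(A_n)\to\alpha$. Since $0\le\phi_n\le1$,
\[
\E_{n,\delta}\,\phi_n-c\,\E_{n,\delta^\circ}\phi_n\le P_{n,\delta}(A_n)-c\,P_{n,\delta^\circ}(A_n).
\]
Take upper limits and use $\limsup_n\E_{n,\delta^\circ}\phi_n\le\alpha$. \finish

\noindent\textbf{Proof of Theorem \ref{thm3}.}
Write $m=(x,y)\in\R_+^2\times\R$, and put $\eta=L^\top x$ and $b=\Sigma_{22}^{1/2}(y+\Sigma_{22}^{-1}\Sigma_{21}x)$. With $w=(w_1,w_2)^\top$, the expression in \eqref{T} becomes
\[
(2bw_3-b^2)+(2\eta^\top w-|\eta|^2).
\]
Here $b$ is unrestricted. Let $e(\gamma)=(\cos\gamma,\sin\gamma)^\top$. Then $\eta=x_1\tau_1e(0)+x_2\tau_2e(\beta)$ ranges over the vectors $c\,e(\gamma)$ with $c\ge0$ and $0\le\gamma\le\beta$. Write $w=R\,e(\omega)$ with $R\geq0$. Maximizing over $b$ and $c$ gives
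\begin{equation}\label{polar}
T_n=w_3^2+R^2\max_{0\le\gamma\le\beta}\big(0\vee\cos(\omega-\gamma)\big)^2 .
\end{equation}
The maximum is attained at a point of the arc $[0,\beta]$ nearest to $\omega$ on the circle. Hence the second term is as follows.
\[
\begin{array}{c|cccc}
\omega&[0,\beta]&[-\frac\pi2,0]&[\beta,\beta+\frac\pi2]&[\beta+\frac\pi2,\frac{3\pi}2]\\[2pt]\hline
\rule{0pt}{13pt}\text{value}&R^2&R^2\cos^2\omega&R^2\cos^2(\omega-\beta)&0
\end{array}
\]
These are the four stated cases, because $R\cos(\omega-\beta)=\rho w_1+\sigma w_2$ and $R\sin(\omega-\beta)=\rho w_2-\sigma w_1$.

Under $H_0$, \eqref{res} gives $(w_1,w_2,w_3)\leadsto\N(0,I_3)$, and \eqref{polar} is continuous in this vector. In the limit $\omega$ is uniform on the circle, and $\omega$, $R^2\sim\chi^2_2$ and $w_3^2\sim\chi^2_1$ are independent. The four arcs thus have probabilities $\frac\beta{2\pi}$, $\frac14$, $\frac14$ and $\frac12-\frac\beta{2\pi}$. Given the first arc, the second term of \eqref{polar} is $\chi^2_2$, and given the last it is zero. Given either middle arc, it is the square of one coordinate of a standard normal pair conditioned on the signs of both coordinates, so it is $\chi^2_1$. Adding the independent $w_3^2$ gives the stated mixture. If the cross score is deleted, omit $y$, $b$ and $w_3$ throughout. \finish

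\end{document}
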